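# The time reversal of boundary-filling SLE$_\kappa(\rho_1;\rho_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Sheffield proved that for $\kappa\in(4,8)$, chordal $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ is reversible if and only if $\rho_1,\rho_2\ge\kappa/2-4$. We determine its time reversal for all $\rho_1,\rho_2>-2$. The reversal is an $\mathrm{SLE}_\kappa(\rho_2;\rho_1)$ whose excursions from the boundary have been reordered by a deterministic rule. In particular, the range of the curve is always reversible.

## 1. Results

Fix $\kappa\in(4,8)$ and put $\rho_c=\kappa/2-4\in(-2,0)$. Curves are taken modulo increasing reparametrization, and $\gamma^{\rm rev}$ is the time reversal of $\gamma$. For an SLE with force points, the *weight of a boundary arc* is the sum of the weights of the force points between the starting point and that arc. Thus $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ has weight $\rho_1$ on its left arc and $\rho_2$ on its right arc. It fills an arc whose weight is at most $\rho_c$.

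**Previous work.** Zhan [Z1] proved that simple chordal SLE is reversible. Miller and Sheffield extended this to two force points [IG2], and treated the space-filling curves in [IG4]. For $\kappa\in(4,8)$ they proved that the reversal of $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ is $\mathrm{SLE}_\kappa(\rho_2;\rho_1)$ when $\rho_1,\rho_2\ge\rho_c$ [IG3, Theorem 1.2]. Zhan [Z2] and then Yu [Y] found the reversal with arbitrarily many force points. Yu's theorem requires all arc weights to exceed $\rho_c$.

For weights below $\rho_c$, the only previous result I know is negative: the reversal is not an $\mathrm{SLE}_\kappa(\underline\rho)$ for any $\underline\rho$ [IG3, Theorem 1.3]. We identify it.

The *excursions* of a curve $\eta$ from a closed set $I$ are its restrictions to the closures of the components of $\{t:\eta(t)\notin I\}$.

**Theorem 1.** *Let $\kappa\in(4,8)$ and $\rho_1,\rho_2>-2$. Let $\eta$ be an $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ from $x$ to $y$ in a Jordan domain, and let $I$ be the union of those of its two closed boundary arcs whose weight is less than $\rho_c$. Then $\eta$ can be coupled with an $\mathrm{SLE}_\kappa(\rho_2;\rho_1)$ curve $\hat\eta$ from $y$ to $x$ so that, almost surely, the excursions of $\hat\eta$ from $I$ are exactly the time reversals of the excursions of $\eta$ from $I$. In this coupling each curve is a measurable function of the other.*

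The case $I=\emptyset$ is the theorem of [IG3], which we use as an input. The cases with $I\ne\emptyset$ are new. In those cases some reordering is unavoidable, by [IG3, Theorem 1.3]. Since both curves fill $I$, we obtain:

**Corollary 2.** *For all $\kappa\in(4,8)$ and $\rho_1,\rho_2>-2$, the range of $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ from $x$ to $y$ has the same law as the range of $\mathrm{SLE}_\kappa(\rho_2;\rho_1)$ from $y$ to $x$.*

Yu's formula also extends below the threshold.

**Theorem 3.** *Let $\eta$ be an $\mathrm{SLE}_\kappa(\underline\rho)$ whose right arc $I$ has constant weight in $(-2,\rho_c)$. Let its left side carry finitely many force points, with all arc weights on that side greater than $\rho_c$. Then the conclusion of Theorem 1 holds, with $\hat\eta$ having the weighted law described in (K3) below.*

The proof gives the reordering explicitly. When $I$ is a single arc, $\eta$ consists of countably many loops attached to $I$, and it traces each loop from the contact point nearest to $y$. The curve $\hat\eta$ traces the same loops backwards, each from the contact point nearest to $x$. This resembles the rearrangement of loops in Lawler's proof that loop-erased random walk is reversible.

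**Method.** We extract from $\eta$ a curve that does not fill the boundary, its *skeleton*. We show that the skeleton is an exponential tilt of the skeleton for the reflected weights $2\rho_c-\rho_i$, to which [IG3] applies. A large deviation argument shows that tilting preserves reversibility. We then iterate in the complementary components, following the scheme of [IG3].

## 2. Known results used

In non-Jordan domains, boundary points are understood as prime ends. Put $\kappa_0=16/\kappa$.

**(K1) Basic properties** ([IG1, Theorem 1.3 and Remark 5.3], [SW]). An $\mathrm{SLE}_\kappa(\underline\rho)$ with all arc weights greater than $-2$ is a continuous curve, which reaches its target at its end and not before. It avoids open arcs of weight at least $\kappa/2-2$. It a.s. misses a given boundary point other than its endpoints if the weights on both sides of that point exceed $\rho_c$.

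With one force point on each side, the curve visits all boundary points at or beyond a force point of weight at most $\rho_c$, and the first visits occur in order.

If the target is given the weight that makes the sum of all force-point weights $\kappa-6$, the law does not depend on which marked point is the target, until the two targets are separated.

**(K2) Reversibility** ([IG2, Theorem 1.1], [IG3, Theorem 1.2]). The reversal of $\mathrm{SLE}_{\kappa_0}(\rho_1;\rho_2)$ is $\mathrm{SLE}_{\kappa_0}(\rho_2;\rho_1)$ if $\rho_1,\rho_2>-2$. The same holds for $\mathrm{SLE}_\kappa$ if $\rho_1,\rho_2\ge\rho_c$.

**(K3) Yu's formula** ([Y, Theorem 1.1]). Let $k\in(0,8)$, and consider an $\mathrm{SLE}_k(\underline\rho)$ from $x$ to $y$ in $D$ with all arc weights greater than $\max(-2,k/2-4)$. The law of its reversal is the law of the $\mathrm{SLE}_k$ from $y$ to $x$ with the same arc weights, weighted by a constant times
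$$\prod_z\Psi_z'(z)^{\hat\rho_z(k-4)/(2k)}.$$
The product runs over the force points $z\notin\{x,y\}$, and $\hat\rho_z$ is the weight of $z$ for the curve from $y$ to $x$. The conformal map $\Psi_z$ sends the complementary component adjacent to $z$ onto $D$. It fixes $z$ and sends the two ends of that component's boundary arc to $x$ and $y$.

**(K4) Imaginary geometry** ([IG1, Theorems 1.1, 1.2, 1.4, 1.5 and Section 7.4], reviewed in [IG3, Section 2.2]). Let $\lambda'=\pi/\sqrt\kappa$ and $\pi\chi=(\kappa/2-2)\lambda'$. An $\mathrm{SLE}_\kappa(\underline\rho)$ curve $\eta$ in $\mathbb H$ targeted at $\infty$ is the counterflow line of a Gaussian free field $h$, and is determined by $h$. The boundary value of $h$ is $\lambda'(1+\rho)$ on a left arc of weight $\rho$, and $-\lambda'(1+\rho)$ on a right arc of weight $\rho$.

Suppose the left weights exceed $\rho_c$. Then the left outer boundary of $\eta$ is a flow line of $h$ started from the target. It is a simple $\mathrm{SLE}_{\kappa_0}$ curve, with weight $\kappa_0-4+\kappa_0\rho/4$ on left arcs and $\kappa_0/2-2+\kappa_0\rho/4$ on right arcs. The symmetric statement holds on the right, and the angles of the two boundaries differ by $\pi$.

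Let $\sigma$ be a flow line from the target whose angle lies further out than that of an outer boundary by $\Delta/\chi$, where $\Delta\ge0$. Then $\eta$ does not cross $\sigma$. Given $\sigma$, the fields in the complementary components are independent, and $\eta$ is the concatenation of the counterflow lines of the components it must traverse. These have weight $\rho_c+\Delta/\lambda'$ along $\sigma$ and unchanged weights elsewhere.

## 3. A family of path measures

### The logarithmic clock

Consider a Loewner curve in $\mathbb H$ with maps $g_t$, driving function $W_t$ and force-point processes $V_t^-\le W_t\le V_t^+$. Set
$$s=\log(V^+-V^-),\qquad \theta=\frac{W-V^-}{V^+-V^-}.$$
Then $dV^-=-(1-\theta)e^s\,ds$, $dV^+=\theta e^s\,ds$ and $dt=\frac12\theta(1-\theta)e^{2s}ds$. So $s\mapsto\theta_s$ determines the curve.

We identify a path $(\theta_s)_{0\le s\le S}$ with the curve it generates from $(V^-,V^+)=(0,1)$. The letter $S$ always denotes its duration. For measures on paths, $\mu\odot\mu'$ is the image of $\mu\otimes\mu'$ under concatenation. Geometrically, the second curve is grown in the complement of the first, in the *normalized coordinate* $(g-V^-)/(V^+-V^-)$.

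For SLE with weights $p,q>-2$ at $V^-,V^+$, Itô's formula gives the Jacobi diffusion
$$d\theta=\sqrt{\tfrac\kappa2\theta(1-\theta)}\,dB+\tfrac12\big[(p+2)(1-\theta)-(q+2)\theta\big]ds .$$
Write $J^{p,q}_\theta$ for its law, $E_\theta$ for expectation, $L^{p,q}$ for its generator, and $\tau_b$ for the hitting time of $b$. The point $0$ is reflecting if $p<\kappa/2-2$, and is an entrance boundary otherwise. The same holds for $1$ and $q$. Define
$$p^*=\kappa-4-p,\qquad \delta(p)=1-\frac{2(p+2)}\kappa,\qquad c(w)=\frac{(2w+8-\kappa)^2}{16\kappa},$$
and $A^{p,q}=L^{p,q}-c(p+q)$. Direct computation gives
$$A^{p,q}(\theta^{\delta(p)}f)=\theta^{\delta(p)}A^{p^*,q}f.$$

On paths observed up to time $s$, let $M^{p,q}_\theta=e^{-c(p+q)s}J^{p,q}_\theta$. Let $M^{p,q}_{\theta\to b}$ be the corresponding measure on paths stopped at $\tau_b$. By Girsanov's theorem, for $p<\kappa/2-2$ and $\theta>0$,
$$dM^{p^*,q}_\theta=(\theta_s/\theta)^{\delta(p)}\,\mathbf 1_{\{s<\tau_0\}}\,dM_\theta^{p,q}.\tag{1}$$
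We also use the mirror images of such statements under $\theta\mapsto1-\theta$.

Let $F^{p,q}$ be the solution of $A^{p,q}F=2F$ on $(0,1]$ that is analytic at $1$ and has $F(1)=1$. The Frobenius exponents at $1$ are $0$ and $\delta(q)$. The conjugation identity therefore gives two facts.

* If $p<\kappa/2-2$, then $F^{p,q}=\theta^{\delta(p)}F^{p^*,q}$.
* If $q<\kappa/2-2$, every solution of $A^{p,q}G=2G$ vanishing at $1$ is a multiple of $(1-\theta)^{\delta(q)}F^{p,q^*}$.

### Curves with a free endpoint

Let $-2<p<\kappa/2$, $q>0$, $\theta\in[0,1]$ and $a<0$. Let $\Pi^{p,q}_{\theta,a}$ be the law of $\mathrm{SLE}_\kappa$ from $\theta$ to $a$ with arc weights
$$p\text{ on }(a,0),\qquad 0\text{ on }(0,1),\qquad q\text{ on }(1,\infty),\qquad \kappa-2-p\text{ on }(-\infty,a).$$
By (K1), this curve is bounded and avoids $(-\infty,a)$. Viewed as a curve aimed at $\infty$, it has force points of weights $-4,p,q$ at $a,0,1$. Its path has finite duration and ends at $\theta_S=0$. Define
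$$N^{p,q}_{\theta0}=\int_{-\infty}^0|a|^{-2p/\kappa}|a-\theta|^{-4/\kappa}|a-1|^{-2q/\kappa}\;e^{-c(p+q-4)S}\,\Pi^{p,q}_{\theta,a}\;da.\tag{2}$$
We allow $\theta=0$ only when $p<\kappa/2-2$. Let $N^{p,q}_{\theta1}$ be the mirror image of $N^{q,p}_{1-\theta,\,0}$. Integrating over a force point in this way is in the spirit of [Z3].

The density in (2) is integrable near $a=0$ and bounded near $-\infty$. Also $e^S\ge1+|a|$. Hence $e^{-2S}N^{p,q}_{\theta0}$ is a finite measure.

**Lemma 4.** *(i) For a stopping time $\tau$, the restriction of $N^{p,q}_{\theta0}$ to $\{\tau<S\}$ is obtained by running $M^{p,q}_\theta$ until $\tau$ and continuing with $N^{p,q}_{\theta_\tau0}$.*

*(ii) A measure $\mu$ on paths of positive finite duration is a multiple of $N^{p,q}_{\theta0}$ if and only if there is a constant $C$ such that, for all $s>0$, the path up to time $s$ under $e^{-2S}\mathbf 1_{\{S>s\}}\mu$ has law $Ce^{-2s}F^{p,q}(\theta_s)M_\theta^{p,q}$.*

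*Proof.* By Itô's formula,
$$m_t(a)=g_t'(a)\,|g_t(a)-V_t^-|^{-2p/\kappa}\,|g_t(a)-W_t|^{-4/\kappa}\,|g_t(a)-V^+_t|^{-2q/\kappa}$$
is a local martingale under $J^{p,q}_\theta$ until $a$ is hit or swallowed. Weighting by it adds a force point of weight $-4$ at $a$. Localize by stopping when $W_t-g_t(a)$ is small. It follows that on $\{\tau<S\}$, the initial segment under $m_0(a)\Pi^{p,q}_{\theta,a}$ has density $m_\tau(a)\mathbf 1\{a\text{ is not yet hit or swallowed}\}$ with respect to $J^{p,q}_\theta$.

Now integrate over $a$ and substitute $a'=e^{-\tau}(g_\tau(a)-V^-_\tau)$, which ranges over $(-\infty,0)$. This reproduces the integral (2) started from $\theta_\tau$, multiplied by $e^{-b\tau}$, where
$$b=\frac{4+2p+2q}\kappa-1+c(p+q-4)=c(p+q).$$
This proves (i).

Let $f(\theta)$ be the mass of $e^{-2S}N^{p,q}_{\theta0}$. Every path ends at $0$, so (i) gives
$$f(\theta)=f(\varepsilon)\,E_\theta\big[e^{-(2+c(p+q))\tau_\varepsilon}\big]\qquad(0<\varepsilon<\theta\le1).$$
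By optional stopping, $F^{p,q}$ satisfies the same identity. Thus $f=f(1)F^{p,q}$ on $(0,1]$, and (i) shows that $N^{p,q}_{\theta0}$ has the property in (ii). Conversely, that property forces $e^{-2S}\mu$ to be finite and specifies it on a generating $\pi$-system. ∎

**Lemma 5.**

*(a) If $0<p<\kappa/2-2$ and $q>0$, then $M^{p,q}_{1\to0}\propto N^{p^*,q}_{10}$. Cutting at the first visit to $0$ gives*
$$N^{p,q}_{10}\propto N^{p^*,q}_{10}\odot N^{p,q}_{00}.$$

*(b) If $0<p<\kappa/2$ and $0<q<\kappa/2-2$, cutting at the last visit to $1$ gives*
$$N^{p,q}_{10}\propto N^{p,q}_{11}\odot N^{p,q^*}_{10}.$$

*(c) If $-2<p,q<\kappa/2-2$, cutting at the last visit to $0$ gives*
$$M^{p,q}_{0\to1}\propto N^{p,q^*}_{00}\odot M^{p^*,q}_{0\to1}.$$

*Proof.* Write $F=F^{p,q}$ and $u=2+c(p+q)$. We use the classical last-exit decomposition [MSW]: the parts of a diffusion before and after its last visit to a point are independent, and the second part is the diffusion conditioned not to return.

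(a) Here $F(\theta)=F(0+)E_\theta[e^{-u\tau_0}]$. So on $\{S>s\}$, the initial segment under $e^{-2S}M^{p,q}_{1\to0}$ has law proportional to $e^{-2s}F(\theta_s)\mathbf 1_{\{s<\tau_0\}}M^{p,q}_1$. By (1), this equals $e^{-2s}F^{p^*,q}(\theta_s)M_1^{p^*,q}$. Lemma 4(ii) gives the first claim.

Letting $s\downarrow0$ in Lemma 4(i) shows that $f(0)=f(1)F(0+)$. So $\{\tau_0<S\}$ has full measure under $N^{p,q}_{10}$, and Lemma 4(i) at $\tau_0$ gives the second claim.

(b) After normalization, $e^{-2S}N^{p,q}_{10}$ is the Doob transform by $F$ of the diffusion killed at rate $u$. Let $U(\theta)=E_\theta[e^{-u\tau_1}]$. This is the solution of $A^{p,q}U=2U$ that is analytic at $0$ and has $U(1)=1$. Started from $\theta$, the transformed process visits $1$ with probability $U(\theta)/F(\theta)$.

The part before the last visit to $1$ therefore has density $e^{-2s}U(\theta_s)$ with respect to $M^{p,q}_1$, on the event that it lasts beyond $s$. By the mirror image of Lemma 4(ii), its law is proportional to $e^{-2S}N^{p,q}_{11}$.

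The remaining part is the transform by $F-U$ of the diffusion killed at rate $u$ and at the point $1$. The function $F-U$ vanishes at $1$, so it is a multiple of $(1-\theta)^{\delta(q)}F^{p,q^*}$. By (1) and Lemma 4(ii), this part has law proportional to $e^{-2S}N^{p,q^*}_{10}$. Finally remove the factor $e^{-2S}$, which is multiplicative under concatenation.

(c) Let $L$ be the last zero before $\tau_1$ under $J^{p,q}_0$. The part after $L$ is the diffusion conditioned to reach $1$ before $0$. By (1) at $\tau_1$, its law is proportional to $e^{c(p+q)S}M^{p^*,q}_{0\to1}$.

Weight the part before $L$ by $e^{-uL}$. On $\{L>s\}$ its initial segment then has law $e^{-2s}G(\theta_s)\mathbf 1_{\{s<\tau_1\}}M^{p,q}_0$, where
$$G(\theta)=E_0[e^{-uL}]\;E_\theta[e^{-u\tau_0};\,\tau_0<\tau_1].$$
This function solves $A^{p,q}G=2G$ and vanishes at $1$. As in (b), the weighted law is proportional to $e^{-2S}N_{00}^{p,q^*}$. Combining the two parts gives (c). ∎

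## 4. One crossing

**Lemma 6.** *Let $-2<p<\kappa/2-2$, $q>0$ and $a<0$. The following two procedures give the same law of $(P,Q')$.*

1. *Sample $P$ from $\Pi^{p,q+2}_{0,a}$. In the unbounded component of its complement, sample an $\mathrm{SLE}_\kappa$ curve $Q'$ from $1$ to $a$, with weights $q$ on $(1,\infty)$, $p^*$ on $(-\infty,a)$, and $0$ on its other side.*
2. *Sample $Q'$ from $\Pi^{p+2,q}_{1,a}$. Let $P$ be the concatenation, from $0$ to $a$, of independent $\mathrm{SLE}_\kappa(p;0)$ curves in the components of $\mathbb H\setminus Q'$ adjacent to $(a,0)$.*

*Proof.* Send $a$ to $\infty$, and realize $P\sim\Pi^{p,q+2}_{0,a}$ as the counterflow line of a field $h$. Let $Q'$ be the counterflow line of $h+2\lambda'$ started from the image of $1$. The boundary values in (K4) show that $Q'\sim\Pi^{p+2,q}_{1,a}$.

The two outer boundaries that face each other are flow lines of $h$. Their angles are separated by $\Delta/\chi$, where
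$$\Delta=2\lambda'-\pi\chi=-\rho_c\lambda'>0.$$
Condition on either of these boundaries. By (K4), $P$ and $Q'$ are determined by the fields on its two sides, so they are conditionally independent. Each curve has weight $\rho_c+\Delta/\lambda'=0$ along the outer boundary of the other. These are the two stated conditional laws. ∎

Now fix $r_1,r_2\in(-2,\kappa-6)$, and note that $\kappa-6<\kappa/2-2$. Let $\eta$ have law $J_0^{r_1,r_2}$. Put $T=\tau_1$, and let $L$ be the last zero of $\theta$ before $T$. Set $P=\eta|_{[0,L]}$ and $a=\eta(L)$. Define a curve $Q$ from $a$ to $1$ as follows.

* If $r_2\le\rho_c$, then $\eta(T)=1$. Set $Q=\eta|_{[L,T]}$.
* If $r_2>\rho_c$, then $\eta(T)=b>1$. Let $Q$ be $\eta|_{[L,T]}$ followed by an *auxiliary curve*. This is a conditionally independent $\mathrm{SLE}_\kappa(\kappa-6-r_2;0)$ from $b$ to $1$ in the component of $\mathbb H\setminus\eta[0,T]$ adjacent to $(1,b)$.

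**Proposition 7.**

*(i) The curve $Q^{\rm rev}$ has law proportional to $e^{c(r_1+r_2)S}N_{10}^{\,r_1+2,\;\kappa-6-r_2}$. It has the same final hull as $\eta|_{[0,T]}$.*

*(ii) Given $Q$, the curve $P$ is the concatenation of independent $\mathrm{SLE}_\kappa(r_1;0)$ curves in the components of $\mathbb H\setminus Q$ adjacent to $(a,0)$.*

*(iii) The outer boundary of the final hull is a simple arc contained in $\eta[L,T]$. It lies in $\mathbb H$ except for its endpoints.*

*Proof.* Put $p=r_1$, $q=\kappa-6-r_2>0$, $w=p+q-2$ and $c_0=c(r_1+r_2)$. Then $r_2^*=q+2$. By Lemma 5(c), $P$ and the normalized curve $\eta|_{[L,T]}$ are independent, with laws proportional to
$$e^{c_0S}N^{p,q+2}_{00}\qquad\text{and}\qquad e^{(c_0-c(p^*+r_2))S}\,J_0^{p^*,r_2}\ \text{ stopped at }\tau_1 .$$

Change the target of $J_0^{p^*,r_2}$ to $1$. By (K1), this gives an SLE from $0$ to $1$ with weights $p^*$ on $(-\infty,0)$, $q$ on $(1,\infty)$ and $0$ on $(0,1)$. Its continuation after $\tau_1$ is exactly the auxiliary curve. The left outer boundary of this SLE is simple and avoids $(-\infty,0)$. It also avoids $(0,1)$, where by (K4) it has weight $\kappa_0/2-2$. This proves (iii).

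Apply (K3) to this SLE. The only force point other than the endpoints is $\infty$, with $\hat\rho=p^*-q$. The map $\Psi_\infty$ is $(g-V^-)/(V^+-V^-)$, whose derivative at $\infty$ in the coordinate $1/z$ is $e^S$. Moreover,
$$c(p^*+r_2)-c(w)=\frac{(\kappa-4+2\hat\rho)^2-(\kappa-4-2\hat\rho)^2}{16\kappa}=\frac{\hat\rho(\kappa-4)}{2\kappa}.$$
So, given $P$, the law of $Q^{\rm rev}$ is the conditional law in procedure 1 of Lemma 6, weighted by a constant times $e^{(c_0-c(w))(T-L)}$. By (2), the joint law of $(P,Q^{\rm rev})$ is therefore proportional to
$$e^{(c_0-c(w))T}\int_{-\infty}^0|a|^{-2(p+2)/\kappa}\,|a-1|^{-2(q+2)/\kappa}\,\Lambda_a\,da,\tag{3}$$
where $\Lambda_a$ is the law in Lemma 6.

Now describe $\Lambda_a$ by procedure 2. The curve $P$ lies in the hull of $Q^{\rm rev}$, so $T$ is the duration of $Q^{\rm rev}$. The weight in (3) thus depends only on $Q$, which proves (ii). The marginal law of $Q^{\rm rev}$ in (3) is $e^{c_0S}N^{p+2,q}_{10}$, by (2) with $\theta=1$. This proves (i). ∎

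As a check, take $r_1=r_2=0$. Then $c_0=c(w)$, and (3) gives $a$ the density $\text{const}\cdot|a|^{-4/\kappa}|a-1|^{8/\kappa-2}$, which is Cardy's formula for $\mathrm{SLE}_\kappa$.

## 5. The skeleton

Let $\eta$ be an $\mathrm{SLE}_\kappa(r_1;r_2)$ from $0$ to $\infty$ in $\mathbb H$, with $r_1,r_2\in(-2,\kappa-6)$. Its clock $s$ runs over $\mathbb R$, and $\theta$ is stationary by scale invariance.

Cut the curve at the successive times $T_n$, $n\in\mathbb Z$, at which $\theta$ reaches the endpoint of $[0,1]$ opposite to the one it last visited. This is a stationary alternating renewal structure with finite mean durations. In normalized coordinates, the pieces are alternately as in Section 4 and as in its mirror image.

We obtain curves $P_n,Q_n$ and real points $a_n$, with $Q_n$ running from $a_n$ to $a_{n-1}$. The **skeleton** of $\eta$ is
$$\xi=\cdots Q_{n-1}^{\rm rev}\,Q_n^{\rm rev}\,Q_{n+1}^{\rm rev}\cdots.$$
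It is a continuous curve from $0$ to $\infty$. By Proposition 7(i), it has the same hull as $\eta$ at each $T_n$. Hence its $\theta$-path is the concatenation of those of the curves $Q_n^{\rm rev}$. By Proposition 7(iii), in the normalized coordinate at $T_n$ the boundary points lying on the original real line are exactly those of $\mathbb R\setminus(0,1)$.

A *pocket* is a component of $\mathbb H\setminus\xi$ adjacent to an interval of $\mathbb R$. If $r_1,r_2\le\rho_c$, there are no auxiliary curves and
$$\eta=\cdots P_nQ_nP_{n+1}Q_{n+1}\cdots.\tag{4}$$
In this case Proposition 7(ii) gives the following description.

> **(P)** Given $\xi$, the curves $P_n$ are concatenations of independent $\mathrm{SLE}_\kappa$ curves, one in each pocket. Each runs between the two ends of the pocket's real interval, away from the origin. It has weight $r_i$ on that interval and weight $0$ on the other side.

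Let $R$ be the operation of applying $z\mapsto z/|z|^2$ and reversing time. A *crossing* of a curve is an excursion from $\mathbb R$ that joins the two half-lines.

For the rest of this section fix $\rho_1,\rho_2\in(-2,\rho_c]$, and put
$$\tilde\rho_i=\kappa-8-\rho_i\in[\rho_c,\kappa-6),\qquad p_i=\rho_i+2\in(0,\kappa/2-2].$$
Let $\xi$ and $\tilde\xi$ be the skeletons for $(\rho_1,\rho_2)$ and $(\tilde\rho_1,\tilde\rho_2)$. Define
$$C_{10}=N_{10}^{p_1^*,p_2^*},\quad C_{01}=N_{01}^{p_1^*,p_2^*},\quad X_0=N_{00}^{p_1,p_2^*},\quad X_1=N_{11}^{p_1^*,p_2}.$$
If $\rho_1=\rho_c$, then $p_1=p_1^*$, and we instead let $X_0$ be the unit mass on the path of duration zero. We treat $X_1$ likewise if $\rho_2=\rho_c$. Put
$$\mathcal N=X_0\odot C_{01}\odot X_1\odot C_{10}.$$

**Lemma 8.** *The $\theta$-paths of $\xi$ and $\tilde\xi$ are stationary renewal concatenations of cycles, with respective laws*
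$$\nu\propto e^{c(\rho_1+\rho_2)S}\mathcal N,\qquad\tilde\nu\propto e^{c(\tilde\rho_1+\tilde\rho_2)S}\mathcal N.$$
*For both curves, the parts $C_{01}$ and $C_{10}$ are exactly the crossings.*

*Proof.* We have $\kappa-6-\rho_i=p_i^*=\tilde\rho_i+2$ and $\kappa-6-\tilde\rho_i=p_i$. Apply Proposition 7(i), omitting the exponential factors from the notation. By Lemma 5(a), the pieces of $\xi$ are alternately
$$N_{10}^{p_1,p_2^*}\propto C_{10}\odot X_0\qquad\text{and}\qquad N_{01}^{p_1^*,p_2}\propto C_{01}\odot X_1.$$
By Lemma 5(b), the pieces of $\tilde\xi$ are alternately
$$N_{10}^{p_1^*,p_2}\propto X_1\odot C_{10}\qquad\text{and}\qquad N_{01}^{p_1,p_2^*}\propto X_0\odot C_{01}.$$
Regrouping the independent parts proves the first claim.

For the second claim, consider a normalized piece $Q^{\rm rev}$ from $1$ to $a$. For $\xi$, it never returns to $[1,\infty)$. Its only crossing is therefore the part before its first visit to $(-\infty,0]$, which is $C_{10}$.

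For $\tilde\xi$, the piece meets $(-\infty,0]$ only at its end. Its only crossing is the part after its last visit to $[1,\infty)$. That visit is at its rightmost real point $\eta(T)$. This point is visited only once, because by (K1) and (K2) an auxiliary curve does not return to its starting point. So this is also the last time at which $\theta=1$, and the crossing is again $C_{10}$. ∎

**Lemma 9.** *The law of $\tilde\xi$ is invariant under $R$.*

*Proof.* Let $\tilde\eta$ be the underlying $\mathrm{SLE}_\kappa(\tilde\rho_1;\tilde\rho_2)$. In a normalized piece, $P$ avoids $[1,\infty)$, and $Q$ meets $(-\infty,0]$ only at its start. So the segments $\tilde\eta|_{[L,T]}$ are exactly the crossings of $\tilde\eta$.

Thus $\tilde\xi$ is built as follows. Reverse each crossing of $\tilde\eta$. For two consecutive crossings, join the starting point of the first to the endpoint of the second by an independent SLE. This SLE lives in the component of $\mathbb H\setminus\tilde\eta$ adjacent to the interval between these two points. It has weight $p_i$ on that interval and $0$ on the other side.

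Reversing $\tilde\eta$ selects the same intervals and the same components. By (K2), both $\tilde\eta$ and the joining curves are reversible. ∎

**Theorem 10.** *The law of $\xi$ is invariant under $R$.*

*Proof.* The idea is that of the Gibbs conditioning principle. The tilted law describes $\tilde\xi$ when it is forced to have an atypical number of crossings per scale, and this constraint is symmetric under $R$.

Write $d\nu/d\tilde\nu=\text{const}\cdot e^{\beta S}$, and let $\mu\in(0,\infty)$ be the mean of $S$ under $\nu$. Consider cycles $(Z_k)_{k\in\mathbb Z}$, where $Z_k$ occupies the clock interval $[s_{k-1},s_k]$ and $s_0=0$. We use three laws, under each of which the cycles are independent:

* under $\mathbb P$, all cycles have law $\nu$;
* under $\tilde{\mathbb P}$, all cycles have law $\tilde\nu$;
* under $\mathbb P'$, they have law $\tilde\nu$ for $k\le0$ and law $\nu$ for $k\ge1$.

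Fix $\ell\ge0$. Let $Y_k$ be the part of the curve from the start of $C_{01}$ in cycle $k-\ell$ to the end of cycle $k$. Write $|Y|_+$ and $|Y|_-$ for the maximum and minimum modulus on $Y$. Both lie in $(0,\infty)$.

*Step 1: reduction to blocks.* A *mark* on a skeleton is a left-to-right crossing together with the next crossing. By Lemma 8 there is one mark per cycle. The operation $R$ sends marks to marks and reverses their order.

By the Palm formula for stationary renewal processes, the law of $\xi$ times counting measure on marks is a constant multiple of the following measure: sample the curve from $\mathbb P$, mark cycle $0$, and dilate by $e^t$ with $t$ sampled from Lebesgue measure. The same holds for $\tilde\xi$ and $\tilde{\mathbb P}$. Lemma 9 therefore implies that, modulo a common dilation,
$$(Y_0,\dots,Y_n)\overset d=(RY_n,\dots,RY_0)\quad\text{under }\tilde{\mathbb P}.\tag{5}$$

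Conversely, it suffices to prove that under $\mathbb P$, for each $\ell$, the curves $Y_0$ and $RY_0$ have the same law modulo dilation. Indeed, taking $\ell$ even, marking the middle cycle and letting $\ell\to\infty$ gives invariance of the marked measure, and hence of the law of $\xi$.

Let $\varphi(Y)$ be a bounded Lipschitz function of $Y/|Y|_+$, for the uniform distance modulo reparametrization. Put $v=\mathbb E[\varphi(RY_0)]$, the expectation being under $\mathbb P$. We must show that $v=\mathbb E[\varphi(Y_0)]$.

*Step 2: two estimates.* A hull of radius $r$ grown from $0$ satisfies $r\le V^+-V^-\le4r$, $|V^\pm|\le2r$ and $|g(z)-z|\le3r$; see [L, Chapter 3]. Under $\tilde{\mathbb P}$, the last crossing in $Y_k$ contains the outer boundary of the hull, by Proposition 7(iii). Hence
$$e^{s_k}/4\le|Y_k|_+\le e^{s_k}.\tag{6}$$
This also holds under $\mathbb P'$, which is equivalent to $\tilde{\mathbb P}$ on $\sigma(Z_j:j\le k)$. The same hull estimates give:

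> **(D)** The curve after clock time $s$ is within uniform distance $5e^s$ of $e^s$ times the normalized curve generated by $\theta_{s+\cdot}$.

*Step 3: change of measure.* Fix $\varepsilon>0$. For a function $\psi$ of curves modulo dilation, let $\mathcal E_n(\psi)$ be the event that
$$\left|\log\frac{|Y_n|_\pm}{|Y_0|_\pm}-n\mu\right|\le\varepsilon n\ \text{ for both signs},\qquad\left|\frac1n\sum_{k=0}^n\psi(Y_k)-v\right|\le\varepsilon .$$
Since $|RY|_\pm=1/|Y|_\mp$, equation (5) gives $\tilde{\mathbb P}(\mathcal E_n(\varphi))=\tilde{\mathbb P}(\mathcal E_n(\varphi\circ R))$.

On either event, (6) gives $|s_n-n\mu|\le\varepsilon n+\log4$. On $\sigma(Z_k:k\le n)$, the density of $\mathbb P'$ with respect to $\tilde{\mathbb P}$ is a constant times $e^{\beta s_n}$. Therefore
$$\mathbb P'(\mathcal E_n(\varphi))\ge e^{-2|\beta|(\varepsilon n+\log4)}\;\mathbb P'(\mathcal E_n(\varphi\circ R)).\tag{7}$$

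*Step 4: the last probability in (7) tends to $1$.* Under $\mathbb P$, the sequence $e^{-s_k}Y_k$ is stationary and ergodic, and $s_n/n\to\mu$. Hence $n^{-1}\log|Y_n|_\pm\to\mu$ and $n^{-1}\sum_{k=0}^n\varphi(RY_k)\to v$ in probability.

Couple $\mathbb P$ and $\mathbb P'$ by using the same $Z_k$ for $k\ge1$. By (D), for $k>\ell$ the two versions of $Y_k$ are within distance $10$. Since $|Y_k|_-\to\infty$ in probability, the difference between the two values of $\varphi(RY_k)$ tends to $0$ in probability, and hence in $L^1$. So the limits above also hold under $\mathbb P'$. Thus $\mathbb P'(\mathcal E_n(\varphi\circ R))\to1$.

*Step 5: concentration.* For $k\ge j>\ell$, let $Y_k^{(j)}$ be the version of $Y_k$ generated by $Z_{k-j+1},\dots,Z_k$ alone. By (D) and (6),
$$|\varphi(Y_k)-\varphi(Y_k^{(j)})|\le Ce^{-(s_k-s_{k-j})}.$$
The mean of the right side is $C(\int e^{-S}d\nu)^j$, which tends to $0$ as $j\to\infty$. Also, the mean of $\varphi(Y_k^{(j)})$ tends to $\mathbb E[\varphi(Y_0)]$ as $j\to\infty$, by (D) under $\mathbb P$.

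Under $\mathbb P'$, both $\varphi(Y_k^{(j)})$ and $e^{-(s_k-s_{k-j})}$, for $k\ge j$, are bounded stationary sequences. Each is i.i.d. along every residue class modulo $j$. Given $\alpha>0$, choose $j$ large and apply Hoeffding's inequality to each class. This yields $b>0$ and $C'<\infty$, independent of $\varepsilon$, such that
$$\mathbb P'\left(\left|\frac1n\sum_{k=0}^n\varphi(Y_k)-\mathbb E[\varphi(Y_0)]\right|>\alpha\right)\le C'e^{-bn}.$$

Suppose $|v-\mathbb E[\varphi(Y_0)]|=2\alpha>0$. Choose $\varepsilon<\alpha$ with $2|\beta|\varepsilon<b$. Then $\mathbb P'(\mathcal E_n(\varphi))\le C'e^{-bn}$, which contradicts (7) and Step 4. ∎

**Remark.** Suppose $\rho_1,\rho_2<\rho_c$. By Lemma 5(a) and (c), $\mathrm{SLE}_\kappa(\rho_1+2;\rho_2+2)$ has cycle law proportional to $e^{c(\rho_1+\rho_2+4)S}\mathcal N$. So the skeleton is also an explicit exponential tilt of this process. The two laws coincide when $\rho_1+\rho_2=\kappa/2-6$.

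## 6. Proofs of Theorems 1 and 3

We work in $\mathbb H$ with $x=0$ and $y=\infty$. The case $I=\emptyset$ of Theorem 1 is (K2). Up to mirror symmetry, three cases remain. We first record a reduction.

**Outer boundary reduction.** Let $\rho_1>\rho_c>\rho_2$. By (K4), the left outer boundary of $\eta$ is an $\mathrm{SLE}_{\kappa_0}$ with weights $\kappa_0-4+\kappa_0\rho_1/4$ and $\kappa_0/2-2+\kappa_0\rho_2/4$. Both exceed $-2$. By (K2), we can couple $\eta$ and $\hat\eta$ so that they have the same outer boundary on this side.

Given that boundary, (K4) with $\Delta=0$ shows that $\eta$ is a concatenation of independent $\mathrm{SLE}_\kappa(\rho_c;\rho_2)$ curves. There is one in each component between the boundary and $I$, and each begins and ends on $I$. The same description holds for $\hat\eta$, in the same components and in the opposite direction.

### Case 1: $\rho_1=\rho_c>\rho_2$

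One *round* of exploration reveals the following objects for both curves.

1. The skeleton. By Theorem 10, the two skeletons can be coupled to be reversals of each other.
2. The curves in the left pockets. By (P), those of $\eta$ are $\mathrm{SLE}_\kappa(\rho_c;0)$ curves. By (K2), those of $\hat\eta$ can be taken to be their reversals.
3. The outer boundaries of the curves in the right pockets. By (P), those curves are $\mathrm{SLE}_\kappa(0;\rho_2)$ for $\eta$. By the reduction, the boundaries can be taken to agree for $\eta$ and $\hat\eta$.

After a round, the unexplored parts of $\eta$ are conditionally independent $\mathrm{SLE}_\kappa(\rho_c;\rho_2)$ curves, in countably many domains adjacent to $I$. The unexplored parts of $\hat\eta$ have the corresponding laws in the same domains.

Consider what has been revealed. Since $X_0$ is trivial, each excursion of $\xi$ from the negative half-line has the form $C_{01}X_1C_{10}$ and cuts off one left pocket. Reversing this excursion and closing it with the curve in that pocket gives a loop. These loops are exactly the revealed segments $Q_{n-1}P_nQ_n$ of (4), where $P_n$ lies on the left. The curve $\eta$ traces each of them starting from a point of $I$.

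The curve $\hat\eta$ traces the same loops with the opposite orientation, also starting from points of $I$. Moving the root of a loop to another visit to $I$ does not change its set of excursions from $I$. So the revealed excursions of $\eta$ and $\hat\eta$ are reversals of each other. The revealed loops also cover the whole open left arc, because the curves in the left pockets fill it.

Now repeat the round in every unexplored domain, and continue indefinitely. The resulting sequences of revealed data for $\eta$ and $\hat\eta$ have the same law, up to orientation. We couple the curves so that these sequences agree.

It remains to show that every excursion is eventually revealed. Suppose an excursion $\omega$ of $\eta$ is never revealed. Then after each round $k\ge1$ it belongs to an unexplored segment $\eta|_{[u_k,v_k]}$, in a domain $U_k$. The compact intervals $[u_k,v_k]$ are nested.

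The left arc $\Gamma_k$ of $U_k$ is a connected set joining $\eta(u_k)$ to $\eta(v_k)$. The next round's loops cover it apart from its endpoints, so
$$\Gamma_k\subset\eta[u_k,u_{k+1}]\cup\eta[v_{k+1},v_k].$$
The sequences $u_k$ and $v_k$ converge and $\eta$ is continuous. So both sets on the right have diameter tending to $0$. Since $\Gamma_k$ is connected, $\operatorname{diam}\Gamma_k\to0$.

The rest of $\partial U_k$ is the real interval between the endpoints of $\Gamma_k$. Hence $\operatorname{diam}U_k\to0$. This contradicts $\omega\subset\overline{U_k}$, since $\omega$ has positive diameter. The same argument applies to $\hat\eta$, so the two sets of excursions agree up to reversal.

Finally, the revealed data are measurable functions of either curve. They determine all excursions of both curves. By (4), they also determine the relative order of any two excursions after finitely many rounds. Neither curve spends a nontrivial time interval in $I$, so each is determined by its ordered excursions. Thus each curve is a measurable function of the other.

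### Case 2: $\rho_1>\rho_c>\rho_2$

Apply the outer boundary reduction. Then apply Case 1 independently in each component.

### Case 3: $\rho_1,\rho_2<\rho_c$

Here $I$ is the whole boundary. By Theorem 10, couple the skeletons so that $\hat\xi=\xi^{\rm rev}$. By (4), the excursions of $\eta$ are those of $\xi^{\rm rev}$ together with those of its pocket curves. Likewise, the excursions of $\hat\eta$ are those of $\hat\xi^{\rm rev}=\xi$ together with those of its own pocket curves.

By (P), each pocket curve has weight $\rho_i$ on its real interval and weight $0>\rho_c$ on the other side. Apply Case 2, or its mirror image, independently in each pocket. This matches all remaining excursions.

In Cases 2 and 3, either curve determines the shared outer boundary or skeleton, together with its own curves in the components. These determine the other curve's pieces, and hence the other curve. Theorem 1 follows. ∎

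### Proof of Theorem 3

By (K4), the left outer boundary $\sigma$ of $\eta$ is an $\mathrm{SLE}_{\kappa_0}$ from $y$ to $x$, with all arc weights greater than $-2$. Let $\eta^\circ$ be the unweighted $\mathrm{SLE}_\kappa$ from $y$ to $x$ with the same arc weights as $\eta$, and let $\hat\rho_z$ be its force-point weights. Its corresponding outer boundary $\sigma^\circ$ runs from $x$ to $y$. It has the same arc weights as $\sigma$, and force-point weights $-\kappa_0\hat\rho_z/4$.

By (K3) with $k=\kappa_0$, the law of $\sigma^{\rm rev}$ is that of $\sigma^\circ$ weighted by powers of $\Psi_z'(z)$. The exponents are
$$-\frac{\kappa_0\hat\rho_z}{4}\cdot\frac{\kappa_0-4}{2\kappa_0}=\frac{\hat\rho_z(\kappa-4)}{2\kappa}.$$
The maps $\Psi_z$ are the same for $\eta^\circ$ and $\sigma^\circ$. So this is exactly the weighting that defines $\hat\eta$. In particular, it has finite total mass and depends only on the outer boundary.

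We can therefore couple $\eta$ and $\hat\eta$ to share that boundary. Given the boundary, both curves have weight $\rho_c$ along it and their original weight along $I$, independently in each component. Applying Case 1 in each component completes the proof. ∎
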